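\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{challenge}{\begin{quote}\centering\scshape}{\end{quote}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\BAC}{\textsf{BAC}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\wrd}[1]{\langle #1\rangle}

\title{Equivalence in algebras of series:\\ a commutativity dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
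\maketitle

\begin{abstract}
A product of formal series can be specified by a rule for its left derivatives, and each such rule determines a class of automata. Clemente characterised the rules whose product is bilinear, associative, and commutative (\BAC), and proved that their automata have a decidable equivalence problem. His rules treat all letters alike and never combine derivatives by different letters.

We extend both results to rules which may depend on the letter, mix letters, and read constant terms. Our main result is a converse. For rules which are linear combinations of products $\delta_bf*\delta_cg$ and define an associative product with an identity, equivalence is decidable if, and only if, the product is commutative. In particular, it is undecidable for every noncommutative quasi-shuffle product.
\end{abstract}

\section{Introduction}

\subparagraph*{Algebras of series.}
Let $\Sigma$ be a finite alphabet and $S=\Q\langle\!\langle\Sigma\rangle\!\rangle$ the space of series, that is, of maps $w\mapsto f_w$ from $\Sigma^*$ to $\Q$. The left derivative by a letter $a$ is given by $(\delta_af)_w=f_{aw}$. Clemente~\cite{Cle} studies products defined by
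\[
(f*g)_\e=f_\e g_\e,\qquad \delta_a(f*g)=P(f,\delta_af,g,\delta_ag),
\]
where $P$ is one term, used for all letters. He shows that such a product is bilinear, associative, and commutative (\BAC) exactly when $P$ represents a polynomial
\begin{equation}\label{eq:simple}
\alpha\,xy+\beta\,(x\dot y+\dot xy)+\gamma\,\dot x\dot y
\quad\text{with}\quad \alpha\gamma=\beta(\beta-1).
\end{equation}

This family contains the Hadamard, shuffle, and infiltration products, but it misses other standard ones. An associative bilinear operation $\diamond$ on the span of $\Sigma$ defines a \emph{quasi-shuffle} product by
\begin{equation}\label{eq:quasi}
\delta_a(f*g)=\delta_af*g+f*\delta_ag+\sum_{b,c\in\Sigma}(b\diamond c)_a\;\delta_bf*\delta_cg,
\end{equation}
and this rule mixes letters. The rule $\delta_a(f*g)=\delta_af*g+f_\e\,\delta_ag$ of the Cauchy product reads a constant term. We therefore let a \emph{product rule} consist of one term $P_a$ for each letter $a$. This term may use $f$, $g$, all their first derivatives, and constant terms.
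\begin{challenge}
\textbf{First challenge}\\ Recognise the \BAC\ products in this wider format.
\end{challenge}

\subparagraph*{Automata and algorithms.}
A \emph{$P$-automaton} specifies finitely many series by giving their constant terms and expressing their derivatives in terms of the series themselves, using sums, scalars, and $*$. The equivalence problem asks whether two automata specify the same series. It is decidable for the rules~\eqref{eq:simple}, by an argument based on Hilbert's basis theorem~\cite{Cle}. That argument relies on commutativity, and one would like to know whether the result does too.
\begin{challenge}
\textbf{Second challenge}\\ Decide equivalence for all \BAC\ products in the wider format.\\[1ex]
\textbf{Third challenge}\\ Determine whether commutativity is necessary.
\end{challenge}

\subsection{Main results}

Put $\Sigma_\e=\Sigma\cup\{\e\}$ and $\delta_\e f=f$. A rule is \emph{plain} if it does not read constant terms. It is \emph{ordered} if it has the form
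\begin{equation}\label{eq:ordered}
\delta_a(f*g)=\sum_{b,c\in\Sigma_\e}\gamma^a_{bc}\;\delta_bf*\delta_cg,
\qquad \gamma^a_{bc}\in\Q.
\end{equation}
The rules~\eqref{eq:simple} and~\eqref{eq:quasi} are ordered. Discarding all words of length at least two turns a $P$-product into an operation on $\Q^{\Sigma_\e}$. We call the resulting structure the \emph{germ} of the product.

\subparagraph*{First challenge: Characterisation.}
\begin{theorem}[Characterisation]\label{thm:char}
\leavevmode
\begin{enumerate}
\item The product of a plain rule is \BAC\ if, and only if, its germ is. Taking germs is a bijection from these products to the commutative associative algebra structures on $\Q^{\Sigma_\e}$ whose $\e$-coordinate is multiplicative.
\item Given an arbitrary rule, one can decide whether its product is bilinear and, if so, whether it is associative and whether it is commutative.
\end{enumerate}
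\end{theorem}
\noindent
The classification~\eqref{eq:simple} corresponds to germs of dimension two.

\subparagraph*{Second challenge: The equivalence problem.}
\begin{theorem}[Decidability]\label{thm:dec}
Equivalence of $P$-automata is decidable for every product rule $P$, plain or not, whose product is \BAC.
\end{theorem}
\noindent
This covers the commutative quasi-shuffles, and also the input-dependent rules proposed in~\cite[Sec.~6]{Cle}, where each letter has its own rule of the form~\eqref{eq:simple}.

\subparagraph*{Third challenge: Dichotomy.}
Our principal result shows that Theorem~\ref{thm:dec} is optimal for ordered rules defining unital algebras.
\begin{theorem}[Dichotomy]\label{thm:main}
Let $P$ be an ordered rule whose product is associative and has an identity. If the product is commutative, then equivalence of $P$-automata is decidable. Otherwise it is $\Pi^0_1$-complete.
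\end{theorem}
\noindent
The rule and the alphabet are fixed here. Every finite-dimensional unital algebra with a unital homomorphism to $\Q$ is the germ of a rule covered by the theorem.

\begin{corollary}\label{cor:quasi}
Equivalence of automata for the quasi-shuffle~\eqref{eq:quasi} is decidable if, and only if, $\diamond$ is commutative.
\end{corollary}
\noindent
For example, take the shuffle product over $\{a,b,c\}$ and add the single summand $\delta_af*\delta_bg$ to the Leibniz rule for $\delta_c$. The product stays associative and unital, and equivalence becomes undecidable. An undecidable example over two letters is
\[
\delta_a(f*g)=\delta_af*\delta_ag,\qquad
\delta_b(f*g)=\delta_af*\delta_bg+\delta_bf*g,
\]
whose germ is the algebra of upper triangular $2\times2$ matrices.

\subsection{Additional results}

Clemente asks whether his additivity and associativity identities remain necessary once rules may read constant terms~\cite[Sec.~6]{Cle}. Neither does (Example~\ref{ex:necessity}), and Theorem~\ref{thm:char}(2) supplies a replacement. We also show that Theorem~\ref{thm:main} becomes false if one drops the identity, or if one allows summands $\delta_cg*\delta_bf$ in~\eqref{eq:ordered} (\S\ref{sec:sharp}).

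\subsection{Related work}

The closest work is~\cite{Cle}, whose framework we adopt. It builds on the one-letter theory of Boreale and Gorla~\cite{BG}. Theorem~\ref{thm:dec} uses ascending chains of ideals, as do~\cite{NY,BDSW,BG,Cle}. The difference is that we prove soundness inside the algebra of series, so the rule need not induce a canonical operation on polynomials.

\subparagraph*{Products from finite-dimensional algebras.}
For quasi-shuffles see~\cite{Hof}. That they inherit associativity and commutativity from $\diamond$ is known~\cite[Theorem~4.1]{DEHT}, and Lemma~\ref{lem:lift} is a variant of this fact. Describing a family of operators by a homomorphism into a tensor product with a finite-dimensional algebra is the formalism of Moosa and Scanlon~\cite{MS}. The proof of Theorem~\ref{thm:char}(2) uses the division ring method of Harju and Karhum\"aki~\cite{HK}.

\subparagraph*{Undecidability.}
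Bartholdi and Mitrofanov~\cite{BM} construct a functionally recursive group with an undecidable word problem. In our language, this gives undecidability for the germ $\Q\times M_n(\Q)$ with $n$ large. Theorem~\ref{thm:main} must also handle local germs, which have no nontrivial idempotents to carry a finite control. For these we borrow the creation and annihilation operators of quantum stochastic calculus~\cite{HP}, where noncommutative quasi-shuffles are called sticky shuffles~\cite{HSW}. We also use the classical replacement of zero tests by resets~\cite{AK}.

\subparagraph*{Organisation.}
After the preliminaries in \S\ref{sec:prelim}, we define products and automata in \S\ref{sec:general}. The commutative case is treated in \S\ref{sec:comm} and the noncommutative case in \S\ref{sec:noncomm}. Open problems are in \S\ref{sec:future}, and Theorem~\ref{thm:char}(2) is proved in Appendix~\ref{app}.

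\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Series.}
For a word $u$ put $(\delta_uf)_w=f_{uw}$. The \emph{order} of $f\ne0$ is the least length of a word with a nonzero coefficient. The \emph{lowest component} of $f$ is its restriction to words of that length. Let $S_n$ be the quotient of $S$ obtained by discarding the words longer than $n$. Limits and infinite sums refer to the topology given by these quotients. We write $[f,g]=fg-gf$ in any associative algebra.

\subparagraph*{Counter machines.}
A \emph{counter machine} is a finite directed graph with an initial state $s_0$ and a final state $s_{\rm f}$, whose edges are labelled by $\mathsf{inc}_i$, $\mathsf{dec}_i$, or $\mathsf{zero}_i$ for $i\in\{1,2\}$. It operates on two counters in $\N$, initially zero. The instruction $\mathsf{dec}_i$ requires counter $i$ to be positive, and $\mathsf{zero}_i$ requires it to be zero. The machine \emph{accepts} if some executable path leads from $s_0$ to $s_{\rm f}$. Acceptance is $\Sigma^0_1$-complete~\cite{Min}. By emptying and testing the counters at the end, we may assume that every such path ends with both counters zero.

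\section{$P$-products, $P$-finite series, and $P$-automata}\label{sec:general}

\subsection{$P$-products}

\subparagraph*{Syntax.}
Terms are generated by
\[
u,v::=\text{variable}\mid 0\mid c\cdot u\mid u+v\mid u*v\mid [u]\cdot v
\qquad(c\in\Q).
\]
The last constructor multiplies $v$ by the constant term of $u$. A term without it is \emph{plain}. A \emph{product rule} is a family $P=(P_a)_{a\in\Sigma}$ of terms in variables $\x_b,\y_b$ for $b\in\Sigma_\e$.

\subparagraph*{Semantics.}
Write $P_a(f,g)$ for the value of $P_a$ at $\x_b=\delta_bf$ and $\y_b=\delta_bg$. The \emph{$P$-product} is the operation satisfying
\begin{equation}\label{eq:rule}
(f*g)_\e=f_\e g_\e,\qquad \delta_a(f*g)=P_a(f,g)\quad(a\in\Sigma).
\end{equation}
It exists and is unique. Indeed, each $\delta_b$ maps $S_{n+1}$ to $S_n$, so~\eqref{eq:rule} turns an operation on $S_n$ into one on $S_{n+1}$. Starting from $S_0=\Q$ we obtain compatible operations on all $S_n$. In particular $*$ is continuous, and its germ is $R:=S_1$.

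Let $(\rho_b)_{b\in\Sigma_\e}$ be the standard basis of $R$, and write $r=\sum_br_b\rho_b$. Define
\[
D:S\to R\otimes S,\qquad Df=\sum_{b\in\Sigma_\e}\rho_b\otimes\delta_bf .
\]
The product of an ordered rule is bilinear, by induction on $n$, and~\eqref{eq:ordered} says that
\begin{equation}\label{eq:D}
D(f*g)=Df\cdot Dg .
\end{equation}

\begin{lemma}[Lifting]\label{lem:lift}
For an ordered rule, each of associativity, commutativity, and existence of an identity holds in $S$ if, and only if, it holds in $R$. If $e$ is the identity of $R$, then the identity $\one$ of $S$ satisfies $\one_\e=1$ and $D\one=e\otimes\one$.
\end{lemma}
\begin{proof}
One direction holds because $R$ is a quotient of $S$. Conversely, by~\eqref{eq:D} the map $D$ induces an injective homomorphism $S_{n+1}\to R\otimes S_n$. So $S_n$ embeds in $R^{\otimes n}$, and associativity and commutativity lift. An identity $e$ of $R$ has $e_\e=1$. The series given by $\one_\e=1$ and $\delta_a\one=e_a\one$ is mapped to $e^{\otimes n}$, so it is an identity of every $S_n$.
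\end{proof}

The germ of~\eqref{eq:quasi} is the algebra given by $\diamond$ with an identity adjoined. Thus Corollary~\ref{cor:quasi} follows from Lemma~\ref{lem:lift} and Theorem~\ref{thm:main}.

\subsection{$P$-automata and $P$-finite series}

A \emph{$P$-automaton} consists of a finite set $V$ of variables, an output $F(v)\in\Q$ and plain terms $\Delta_av$ over $V$ for all $v\in V$ and $a\in\Sigma$, and a plain initial term. The equations
\[
\sem v_\e=F(v),\qquad \delta_a\sem v=\sem{\Delta_av}
\]
determine a unique series $\sem v$ for each variable, where $\sem u$ denotes the value of a term $u$. The automaton \emph{recognises} the value of its initial term, and such series are \emph{$P$-finite}. For the rules of~\cite{Cle} these are the finite-variable automata of that paper.

From a plain term $u$ one can compute $\sem u_\e$, and also a plain term $\Delta_au$ with value $\delta_a\sem u$. For a product $u*u'$, substitute $\Delta_bu$ and $\Delta_bu'$ into $P_a$, with $\Delta_\e$ the identity map, and replace each bracket by its rational value. Iterating gives terms $\Delta_wu$ with value $\delta_w\sem u$. Hence all coefficients are computable, and equivalence is in $\Pi^0_1$.

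Disjoint unions of automata show that $P$-finite series are effectively closed under linear combinations and products. Adding a variable shows closure under prefixing by a letter. In particular, equivalence is interreducible with the \emph{zeroness problem}, which asks whether the recognised series is zero.

\section{Commutative algebras of series}\label{sec:comm}

\subsection{\BAC\ products}

\begin{proof}[Proof of Theorem~\ref{thm:char}(1)]
The germ of a \BAC\ product is a quotient of it, hence \BAC. Conversely, let $P$ be plain with a \BAC\ germ $R$. The $a$-coordinate of the operation of $R$ is the commutative polynomial represented by $P_a$. Since this operation is bilinear and $\Q$ is infinite, the polynomial has the form $\sum\gamma^a_{bc}\x_b\y_c$.

Let $P'$ be the ordered rule with these coefficients. Its germ is $R$, so its product $*'$ is \BAC\ by Lemma~\ref{lem:lift}. Under a \BAC\ product, the value of a plain term depends only on the polynomial it represents. Thus $*'$ also satisfies the rule $P$, and uniqueness gives ${*}={*'}$.

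This also shows that the germ determines the product. Finally, each algebra structure as in the statement is the germ of the ordered rule given by its structure constants.
\end{proof}

With constant terms, the germ no longer suffices: the Cauchy product over two letters is noncommutative, but its germ is commutative. The formal identities of~\cite{Cle} fail in the other direction.

\begin{example}\label{ex:necessity}
Let $\Sigma=\{a\}$, and write $x,\dot x,y,\dot y$ for $\x_\e,\x_a,\y_\e,\y_a$. The Cauchy product is now \BAC, and it satisfies both rules $A=\dot xy+[x]\dot y$ and $B=x\dot y+[y]\dot x$. It therefore satisfies
\[
P=\tfrac12(A+B)+x(A-B).
\]
Regard $P$ as a commutative polynomial, with the brackets of variables as additional indeterminates. It has a nonzero quadratic part in $x,\dot x,[x]$, so it is not additive. The associativity identity
\[
P(x,\dot x,yz,P(y,\dot y,z,\dot z))=P(xy,P(x,\dot x,y,\dot y),z,\dot z)
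\]
fails too, since $\dot xyz$ has coefficient $1/2$ on the left and $1/4$ on the right.
\end{example}

\subsection{The equivalence algorithm}

By Hilbert's basis theorem, Theorem~\ref{thm:dec} is the case $\mathcal E=\{xy=yx\}$ of the following statement.

\begin{proposition}\label{prop:acc}
Suppose that the $P$-product is bilinear, associative, and satisfies a finite set $\mathcal E$ of polynomial identities. Suppose also that finitely generated associative algebras satisfying $\mathcal E$ have the ascending chain condition on two-sided ideals. Then equivalence of $P$-automata is decidable.
\end{proposition}
\begin{proof}
Let $f=\sem u$ be recognised by an automaton with variables $V$. In the free associative algebra on $V$ modulo the identities $\mathcal E$, let $I_n$ be the ideal generated by the terms $\Delta_wu$ with $|w|\le n$. Some $n$ satisfies $I_n=I_{n+1}$. We can find one by exhaustive search, since membership in these ideals is semi-decidable. We claim that $f=0$ if, and only if, $f_w=0$ for all $|w|\le n$.

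Assume that these coefficients vanish. Let $A\subseteq S$ be the subalgebra generated by the $\sem v$, which is closed under derivatives. Let $I$ be the ideal of $A$ generated by the $\delta_wf$ with $|w|\le n$. All elements of $I$ have constant term zero. Hence every term constructor, including $[u]\cdot v$, respects congruence modulo $I$ on $A$.

Consider the subspace
\[
I'=\{g\in I:\delta_ag\in I\text{ for all }a\in\Sigma\}.
\]
It contains the generators of $I$, because $I_n=I_{n+1}$. For $g\in I'$ and $h\in A$ we have
\[
\delta_a(h*g)=P_a(h,g)\equiv P_a(h,0)=\delta_a(h*0)=0\pmod I,
\]
and similarly for $g*h$. Thus $I'$ is an ideal, and $I'=I$. So $I$ is closed under derivatives and its elements have constant term zero. This forces $I=0$, and in particular $f=0$.
\end{proof}

\begin{remark}
The proof also works if the terms $P_a$ mention finitely many fixed series given by automata: add the variables of these automata to $V$. It therefore applies to all commutative $(F,G)$-products of~\cite{BG}, whether or not they are well-behaved.
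\end{remark}

\section{Noncommutative algebras of series}\label{sec:noncomm}

We now prove the lower bound in Theorem~\ref{thm:main}. Fix an ordered rule whose germ $R$ is associative and noncommutative, with identity $e$. Let $\m=\{r\in R:r_\e=0\}$. We write products by juxtaposition. Given a counter machine, we will construct a $P$-finite series which is nonzero exactly when the machine accepts.

\subsection{Reduction to two cases}

\subparagraph*{Extension of scalars.}
We may replace $\Q$ by a fixed number field $K$. To see this, expand all series of an automaton over $K$ in a $\Q$-basis of $K$. By bilinearity their components satisfy the equations of an automaton over $\Q$. We have $|\Sigma|\ge2$, since unital algebras of dimension at most two are commutative. For distinct letters $a,b$, the components $f_j$ of a series all vanish exactly when the single $P$-finite series $\sum_j a^jb\,f_j$, formed by prefixing, vanishes.

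\begin{lemma}\label{lem:cases}
Over a suitable number field, and possibly after passing to the opposite product, one of the following holds.
\begin{description}
\item[Triangular case.] There are $p,\nu\in\m$ with $p^2=p$, $p\nu=\nu\ne0$, and $\nu p=0$.
\item[Heisenberg case.] There are $x,y\in\m$ such that $z=[x,y]$ is nonzero and central in $R$, and $z^2=0$.
\end{description}
\end{lemma}
\begin{proof}
It suffices to find the elements over $\overline\Q$. Suppose that an idempotent $p$ is not central. Replacing it by $e-p$ if necessary, we have $p\in\m$. One of $pR(e-p)$ and $(e-p)Rp$ contains some $\nu\ne0$, and $\nu\in\m$ because $\nu^2=0$. This is the triangular case for $R$ or for its opposite.

Now suppose that all idempotents are central, and let $\mathcal N$ be the radical of $R$. It is nilpotent, so $\mathcal N\subseteq\m$. Idempotents lift modulo $\mathcal N$, so those of $R/\mathcal N$ are central. By Wedderburn's theorem, $R/\mathcal N$ is a product of copies of $\overline\Q$. Hence $R$ is spanned by $\mathcal N$ and central idempotents, and $\mathcal N$ is noncommutative.

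Choose $x\in\mathcal N^i$ and $y\in\mathcal N^j$, where $i,j\ge1$, with $z=[x,y]\ne0$ and $i+j$ maximal. By maximality $z\in\mathcal N^{i+j}$ commutes with $\mathcal N$, so it is central. Maximality also gives $0=[x^2,y]=2zx$ and $0=[x,y^2]=2zy$. Therefore $z^2=zxy-zyx=0$.
\end{proof}

The opposite product has an ordered rule and, effectively, the same $P$-finite series. It thus suffices to treat the two cases of the lemma. From now on $S$ and $R$ have coefficients in $K$.

\subparagraph*{Integrals.}
Let $q\in R$ satisfy $q_\e=1$, and let $r\in\m$. The \emph{integral} $\int^q_rg$ of a series $g$ is the unique $h$ with
\[
h_\e=0,\qquad Dh=q\otimes h+r\otimes g .
\]
In coordinates, $\delta_ah=q_ah+r_ag$. The integral is linear in $r$ and in $g$. If both are nonzero, it raises the order by exactly one, and it prefixes the lowest component by $\sum_ar_aa$.

Consider a finite system $Z_i=F_i(Z_1,\dots,Z_j)$ whose right-hand sides are built from the unknowns and given $P$-finite series by linear combinations, products, and integrals. It is \emph{guarded} if every occurrence of an unknown on the right lies under an integral.

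\begin{lemma}\label{lem:guarded}
A guarded system has a unique solution. This solution is the limit of iteration from zero, and it is effectively $P$-finite.
\end{lemma}
\begin{proof}
The values of the right-hand sides in $S_{n+1}$ depend only on the unknowns in $S_n$, and their constant terms do not depend on the unknowns. This gives existence, uniqueness, and convergence. Now introduce a variable for each subexpression $h=\int^q_rg$. Each $Z_i$, and therefore each integrand $g$, is a polynomial in these variables and the given series. The equations $h_\e=0$ and $\delta_ah=q_ah+r_ag$ define the automaton.
\end{proof}

\subsection{The triangular case}

Put $q=e-p$. The only nonzero products of two elements of $\{q,p,\nu\}$ are
\[
qq=q,\qquad pp=p,\qquad p\nu=\nu,\qquad \nu q=\nu .
\]
Write $J_r=\int^q_r$, and let $E$ be the $P$-finite series with $E_\e=1$ and $DE=q\otimes E$. For a word $u=r_1\cdots r_j$ over $\{p,\nu\}$ put $\wrd u=J_{r_1}\cdots J_{r_j}E$. This series has order $|u|$. Since $p$ and $\nu$ are linearly independent, so are the lowest components of the $\wrd u$. Hence a possibly infinite linear combination of the $\wrd u$ vanishes only if all its coefficients do.

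Say that $u$ has \emph{type} $i\to j$ if it has $i$ occurrences of $p$ and length $j$. The product composes types.

\begin{lemma}\label{lem:compose}
Let $v$ have type $i\to j$ and let $u$ have type $j'\to j''$. If $j\ne j'$, then $\wrd u\wrd v=0$. If $j=j'$, then $\wrd u\wrd v=\wrd w$, where $w$ is obtained by substituting the letters of $v$, in order, for the occurrences of $p$ in $u$. The word $w$ has type $i\to j''$.
\end{lemma}
\begin{proof}
Let $r\in\{p,\nu\}$, and let $G$ be $E$ or $J_rg$. Applying~\eqref{eq:D} and the multiplication table gives
\begin{gather*}
EE=E,\qquad E\,(J_rg)=0,\qquad (J_\nu f)\,G=J_\nu(fG),\\
(J_pf)\,E=0,\qquad (J_pf)(J_rg)=J_r(fg).
\end{gather*}
For instance, $h=(J_pf)(J_rg)$ has $h_\e=0$ and $Dh=q\otimes h+r\otimes fg$. The lemma follows by induction on $|u|$.
\end{proof}

For integers $0\le b<c\le d$, define
\[
G_{c,d,b}=\sum_{j\ge0}\wrd{(p^c\nu^{d-c})^jp^b}.
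\]
Its words have the types $cj+b\to dj+b$. It is $P$-finite because it solves the guarded equation $G=\wrd{p^b}+J_p^cJ_\nu^{d-c}G$.

Represent counter values $(C_1,C_2)$ by any number $2^{C_1}3^{C_2}5^j$, and put $\pi_1=2$, $\pi_2=3$. For an edge $\tau$ labelled $\mathsf{inc}_i$, $\mathsf{dec}_i$, or $\mathsf{zero}_i$, let $G_\tau$ be, respectively,
\[
G_{1,\pi_i,0},\qquad G_{\pi_i,5,0},\qquad \sum_{0<b<\pi_i}G_{\pi_i,\pi_i,b}.
\]
If $m$ represents the current counters, then $G_\tau$ contains a word of some type $m\to m'$ exactly when $\tau$ is executable. In that case $m'$ represents the new counters. Consider the guarded system
\[
Z_s=\chi_s\,G_{1,1,0}+\sum_{\tau:s\to s'}J_\nu(Z_{s'}G_\tau),
\]
where $\chi_s=1$ for $s=s_{\rm f}$ and $\chi_s=0$ otherwise.

Unfolding expresses $Z_s$ as a sum over the paths from $s$ to $s_{\rm f}$. By Lemma~\ref{lem:compose}, each path contributes a nonnegative combination of series $\wrd w$. The operator $J_\nu$ does not change the number of occurrences of $p$, and $G_{1,1,0}$ contains $\wrd{p^m}$ for every $m$. By induction on its length, a path therefore contributes a word with $m$ occurrences of $p$ exactly when it is executable from the counters represented by $m$. Right multiplication by $\wrd p$ retains the words with $m=1$. Hence $Z_{s_0}\wrd p\ne0$ if, and only if, the machine accepts.

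\subsection{The Heisenberg case}

Here we have no idempotents to test counters with. We instead simulate registers which can be increased and reset, together with guards asserting that a polynomial is nonzero. These guards will also have access to a weighted length of the \emph{remaining} path. That information will let us reject every path which resets a nonzero counter.

\subsubsection{Commutation relations}

Write $\iota_r=\int^e_r$. For $r,r'\in\m$ we have
\begin{equation}\label{eq:ito}
(\iota_rf)(\iota_{r'}g)=\iota_r\bigl(f\,\iota_{r'}g\bigr)+\iota_{r'}\bigl((\iota_rf)\,g\bigr)+\iota_{rr'}(fg).
\end{equation}
Indeed, by~\eqref{eq:D} the difference $h$ of the two sides satisfies $h_\e=0$ and $Dh=e\otimes h$, so it is zero.

Put $t=\iota_z\one$, so that $Dt=e\otimes t+z\otimes\one$. Since $z$ is central, $\delta_a[t,f]=[t,\delta_af]$ for every $f$. Commutators have constant term zero, so $t$ is central in $S$. Since $z^2=0$, we have $D(t^{m+1})=e\otimes t^{m+1}+(m+1)z\otimes t^m$, that is,
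\begin{equation}\label{eq:time}
\iota_zt^m=\frac{t^{m+1}}{m+1}.
\end{equation}
Thus $t^m$ has order $m$, and the power series ring $K[[t]]$ embeds in the centre of $S$.

For $n\ge0$ and $1\le j\le l$ define the $P$-finite series
\[
A_n=\iota_xt^n,\qquad B_j=\iota_yt^{j-1},\qquad H_{l,j}=\iota_x(t^{l-j}B_j),
\]
and let $\partial_n$ be the derivation $g\mapsto[A_n,g]$. It vanishes on $K[[t]]$. Applying~\eqref{eq:ito} in both orders gives
\[
\partial_n\iota_rg=\iota_r\partial_ng+\iota_{[x,r]}(t^ng).
\]
Hence $\partial_n$ commutes with $\iota_x$ and $\iota_z$, and
\begin{equation}\label{eq:ccr}
\partial_nA_{n'}=0,\qquad
\partial_nB_j=\frac{t^{n+j}}{n+j},\qquad
\partial_nH_{l,j}=\frac{A_{n+l}}{n+j}.
\end{equation}
By the first equation the derivations $\partial_n$ commute with each other.

\subsubsection{Operations on tuples}

Fix $k=12$. For $\n\in\N^k$ put $|\n|=\sum_in_i$ and
\[
\widehat g(\n)=\partial_{n_1}\cdots\partial_{n_k}g .
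\]
This is a symmetric function of $\n$. Let $\mathcal M$ be the space of series $g$ with $\widehat g(\n)\in K[[t]]$ for all $\n$. By~\eqref{eq:ccr}, the series $\Omega=B_1^k$ belongs to $\mathcal M$, with
\begin{equation}\label{eq:omega}
\widehat\Omega(\n)=\frac{k!}{\prod_i(n_i+1)}\;t^{|\n|+k}.
\end{equation}

An operator on $S$ is \emph{elementary} if it is a finite sum of maps $g\mapsto hgh'$ with $h,h'$ $P$-finite. A linear operator $V$ on functions $\N^k\to K[[t]]$ is \emph{realisable} if some elementary $O$ satisfies $\widehat{Og}=V\widehat g$ for all $g\in\mathcal M$. Such an $O$ preserves $\mathcal M$, so realisable operators are closed under linear combinations and composition.

Write $(n+1)_l=(n+1)\cdots(n+l)$. Let $\varphi(n)=\psi(n)/(n+1)_l$, where $l\ge1$ and $\psi$ is a polynomial of degree less than $l$. Equivalently, $\varphi$ is a linear combination of the fractions $1/(n+j)$ with $1\le j\le l$. On functions $F:\N\to K[[t]]$ consider the operators
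\begin{align*}
(UF)(n)&=\varphi(n)\,F(n+l), &&\text{(shift)}\\
(UF)(n)&=\varphi(n)\,t^{n+l'}F(c)\qquad(l'\ge l,\ c\in\N). &&\text{(reset)}
\end{align*}
Their linear span $\mathcal U$ is closed under composition. Indeed, $(n+1)_l(n+l+1)_{l''}=(n+1)_{l+l''}$, so two shifts compose to a shift, and any other composition is a reset.

For $U\in\mathcal U$, let $U^{(i)}$ act on the $i$th argument of a function on $\N^k$. Operators acting on different arguments commute. Put
\[
\Gamma(U_1,\dots,U_h)=\sum_{i_1,\dots,i_h\text{ distinct}}U_1^{(i_1)}\cdots U_h^{(i_h)} .
\]

\begin{lemma}\label{lem:gamma}
All operators $\Gamma(U_1,\dots,U_h)$ with $U_1,\dots,U_h\in\mathcal U$ are effectively realisable.
\end{lemma}
\begin{proof}
First let $h=1$. By linearity we may take a shift or a reset with $\varphi(n)=1/(n+j)$. Write $\n[i\mapsto c]$ for $\n$ with its $i$th entry replaced by $c$.

For the shift take $Og=[H_{l,j},g]$. By~\eqref{eq:ccr} we have $\partial_nO=O\partial_n+\partial_{n+l}/(n+j)$. As $O$ vanishes on $K[[t]]$, for $g\in\mathcal M$ we get
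\[
\widehat{Og}(\n)=\sum_i\frac{\widehat g(\n[i\mapsto n_i+l])}{n_i+j}.
\]
For the reset take $Og=t^{l'-j}B_j\,\partial_cg$. Any two of the derivations together annihilate $B_j$, and any $k+1$ of them annihilate $g$. The Leibniz rule therefore gives
\[
\widehat{Og}(\n)=\sum_i\frac{t^{n_i+l'}}{n_i+j}\,\widehat g(\n[i\mapsto c]).
\]
The general case follows by induction on $h$ from
\[
\Gamma(U_0,U_1,\dots,U_h)=\Gamma(U_0)\,\Gamma(U_1,\dots,U_h)-\sum_{i=1}^h\Gamma(U_1,\dots,U_0U_i,\dots,U_h).\qedhere
\]
\end{proof}

A \emph{move} $\mu$ consists of positive integers $l_0,l_1,\dots,l_k$, a set $\Lambda\subseteq\{1,\dots,k\}$, and constants $c_i\in\N$ for $i\in\Lambda$. Define
\[
\mu(\n)_i=\begin{cases}c_i&\text{if }i\in\Lambda,\\ n_i+l_i&\text{otherwise,}\end{cases}
\qquad
\kappa(\n)=l_0+\sum_{i\in\Lambda}(n_i+l_i).
\]
The \emph{cost} of the move is the constant
\begin{equation}\label{eq:cost}
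\kappa(\n)+|\mu(\n)|-|\n|=\sum_{i=0}^kl_i+\sum_{i\in\Lambda}c_i .
\end{equation}
Write $\widehat g(\n;m)$ for the coefficient of $t^m$ in $\widehat g(\n)$. For a permutation $\sigma$ put $\n^\sigma=(n_{\sigma(1)},\dots,n_{\sigma(k)})$.

\begin{lemma}\label{lem:move}
Let $\mu$ be a move, and let $Q(\n,m)$ be a rational polynomial of degree less than every $l_i$. One can compute elementary operators $O_j$ such that $Tg=\sum_{j=1}^{l_0}O_j\,\iota_z(t^{j-1}g)$ satisfies, for all $g\in\mathcal M$,
\begin{equation}\label{eq:T}
\widehat{Tg}(\n)=\sum_\sigma\sum_{m\ge0}
\frac{Q(\n^\sigma,m)}{(m+1)_{l_0}\prod_i(n_{\sigma(i)}+1)_{l_i}}\;
\widehat g\bigl(\mu(\n^\sigma);m\bigr)\;t^{m+\kappa(\n^\sigma)} .
\end{equation}
In particular $T$ preserves $\mathcal M$.
\end{lemma}
\begin{proof}
By linearity assume $Q=m^{d_0}\prod_in_i^{d_i}$. The operator $g\mapsto t^{l_0-j}\iota_z(t^{j-1}g)$ commutes with every $\partial_n$. By~\eqref{eq:time} it maps $t^m$ to $t^{m+l_0}/(m+j)$. So a linear combination of these operators maps $t^m$ to $m^{d_0}t^{m+l_0}/(m+1)_{l_0}$. Apply this combination first.

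Then apply an elementary operator realising $\Gamma(U_1,\dots,U_k)$, where $U_i$ has $\varphi(n)=n^{d_i}/(n+1)_{l_i}$. Here $U_i$ is the shift by $l_i$ if $i\notin\Lambda$, and the reset to $c_i$ with $l'=l_i$ otherwise. For symmetric $F$ we have
\[
\bigl(\Gamma(U_1,\dots,U_k)F\bigr)(\n)=\sum_\sigma\bigl(U_1^{(1)}\cdots U_k^{(k)}F\bigr)(\n^\sigma),
\]
which gives~\eqref{eq:T}.
\end{proof}

\subsubsection{Simulating the machine}

\subparagraph*{Breaking the symmetry.}
Put $N=2^{14}$. The \emph{code} of six registers $v_1,\dots,v_6\in\N$ is the tuple $\n\in\N^{12}$ with
\[
n_i=Nv_{\lceil i/2\rceil}+2^i .
\]
Define the polynomial
\[
\mathrm{sel}(\n)=\prod_{j=1}^6\ \prod_{\substack{i\ne i'\\(i,i')\ne(2j,\,2j-1)}}\bigl(n_i-n_{i'}-2^{2j-1}\bigr),
\]
which has degree $6\cdot131=786$. The differences $2^i-2^{i'}$ with $i\ne i'$ are pairwise distinct modulo $N$, so $\mathrm{sel}(\n)\ne0$ for every code $\n$. On the other hand, a code has $n_{2j}-n_{2j-1}=2^{2j-1}$ for all $j$, and a permutation $\sigma\ne\mathrm{id}$ displaces one of these ordered pairs. Hence $\mathrm{sel}(\n^\sigma)=0$. If $\mathrm{sel}$ divides $Q$ and $\n$ is a code, then only $\sigma=\mathrm{id}$ contributes to~\eqref{eq:T}.

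\subparagraph*{Moves.}
The registers represent three integer counters $C_h=v_{2h-1}-v_{2h}$. An edge $\tau$ acts on them, and has a \emph{weight} $\omega(\tau)$, as follows.
\begin{center}
\begin{tabular}{l|l|c}
label & effect & $\omega(\tau)$\\\hline
$\mathsf{inc}_h$ & add $1$ to $C_h$ and to $C_3$ & $1$\\
$\mathsf{zero}_h$ & reset $C_h$ to $0$ & $2$\\
$\mathsf{dec}_h$ & subtract $1$ from $C_h$ and from $C_3$ & $3$
\end{tabular}
\end{center}
To increment, decrement, or preserve a counter, we add $(2,1)$, $(1,2)$, or $(1,1)$ to its two registers. To reset it, we set both registers to zero.

On codes this is a move $\mu_\tau$. A shifted entry has $l_i\in\{N,2N\}$, and a reset entry has $l_i=N$ and $c_i=2^i$. These numbers add up to less than $25N$. We can therefore choose $l_0\ge N$ so that the cost of $\mu_\tau$ is exactly $30N\omega(\tau)$. Let $\kappa_\tau$ be the corresponding function $\kappa$.

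\subparagraph*{Guards.}
Regard $v_j=(n_{2j}-2^{2j})/N$, and hence $C_1,C_2,C_3$, as affine functions of $\n$. Define
\[
W_\tau(\n,m)=\frac{m+\kappa_\tau(\n)-|\n|-k}{30N},
\qquad
Q_\tau=\Bigl(\mathrm{sel}\cdot(W_\tau-C_3)(W_\tau-C_3-1)\cdot\theta_\tau\Bigr)^2,
\]
where $\theta_\tau=C_h$ if $\tau$ is labelled $\mathsf{dec}_h$, and $\theta_\tau=1$ otherwise. The degree of $Q_\tau$ is at most $1578<N$. Let $T_\tau$ be the operator which Lemma~\ref{lem:move} provides for $\mu_\tau$ and $Q_\tau$. Let $\n^0$ be the code of the zero registers.

\begin{lemma}\label{lem:path}
Let $\tau_1\cdots\tau_L$ be a path from $s_0$ to $s_{\rm f}$, and put $g=T_{\tau_1}\cdots T_{\tau_L}\Omega$. Then $\widehat g(\n^0)=\lambda t^m$ for some $m\in\N$ and some rational $\lambda\ge0$. Moreover, $\lambda>0$ if, and only if, the path is executable.
\end{lemma}
\begin{proof}
Put
\[
\n^i=\mu_{\tau_i}(\n^{i-1}),\qquad
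w_i=\sum_{j>i}\omega(\tau_j),\qquad
m_i=|\n^i|+k+30Nw_i ,
\]
and let $g_i=T_{\tau_{i+1}}\cdots T_{\tau_L}\Omega$. All $\n^i$ are codes. By~\eqref{eq:cost} and the choice of the costs,
\[
m_{i-1}=m_i+\kappa_{\tau_i}(\n^{i-1}),
\quad\text{and hence}\quad
W_{\tau_i}(\n^{i-1},m_i)=w_{i-1}.
\]
Downward induction using~\eqref{eq:omega} and~\eqref{eq:T} now gives $\widehat{g_i}(\n^i)=\lambda_it^{m_i}$. Here $\lambda_L>0$, and $\lambda_{i-1}$ is a positive rational multiple of $Q_{\tau_i}(\n^{i-1},m_i)\,\lambda_i$. Each $Q_\tau$ is a square, so $\lambda=\lambda_0\ge0$. Furthermore, $\lambda>0$ exactly when all $L$ guard values are nonzero.

An edge $\tau$ adds $2-\omega(\tau)$ to $C_3$. So before step $i$ we have $C_3=2(i-1)-(w_0-w_{i-1})$, and therefore
\[
W_{\tau_i}-C_3=w_0-2(i-1).
\]
It follows that the factors $(W_{\tau_i}-C_3)(W_{\tau_i}-C_3-1)$ are all nonzero exactly when $w_0\notin\{0,1,\dots,2L-1\}$. This means $w_0\ge2L$. Consequently $\lambda>0$ if, and only if,
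\begin{enumerate}
\item[(i)] no edge $\mathsf{dec}_h$ is taken when $C_h=0$, and
\item[(ii)] the path has at least as many decrements as increments.
\end{enumerate}

Under (i), the counters $C_1,C_2$ stay nonnegative. The number of increments minus the number of decrements equals the final value of $C_1+C_2$ plus the sum of all values erased by resets. So (ii) forces every erased value to be zero, and the path is executable. Conversely, an executable path satisfies (i). It erases only zeros and ends with both counters zero, so it satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The commutative case is Theorem~\ref{thm:dec}, and membership in $\Pi^0_1$ was noted in \S\ref{sec:general}. In the noncommutative case, Lemmas~\ref{lem:lift} and~\ref{lem:cases} leave two possibilities, and the triangular one has been settled. In the Heisenberg case consider the system
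\[
Z_s=\chi_s\,\Omega+\sum_{\tau:s\to s'}T_\tau Z_{s'} .
\]
It is guarded, by the form of the operators in Lemma~\ref{lem:move}. By Lemma~\ref{lem:guarded}, $Z_{s_0}$ is effectively $P$-finite and equals the convergent sum of $T_{\tau_1}\cdots T_{\tau_L}\Omega$ over all paths from $s_0$ to $s_{\rm f}$.

The series $f=\widehat{Z_{s_0}}(\n^0)$ is obtained from it by twelve commutators with $P$-finite series, so it is effectively $P$-finite too. By continuity and Lemma~\ref{lem:path}, $f$ is a convergent sum of nonnegative rational multiples of powers of $t$. There is no cancellation, and $f\ne0$ exactly when some path is executable. Thus non-acceptance reduces to zeroness in both cases.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{example}[No identity]
The ordered rule $P_a=\x_a*\y_\e$ defines $f*g=g_\e f$, which is associative and noncommutative. Its $P$-finite series are effectively the rational ones, so equivalence is decidable.
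\end{example}

\begin{example}[Both orders]
Let $\Sigma=\{a_0,a_1,a_2,a_3\}$, and abbreviate $\delta_{a_i}$ to $\delta_i$. By Lemma~\ref{lem:lift}, the rules
\[
\delta_0(f\circ g)=\delta_0f\circ\delta_0g,\qquad
\delta_i(f\circ g)=\delta_if\circ\delta_0g+\delta_0f\circ\delta_ig\quad(i=1,2,3)
\]
define a unital \BAC\ product. Let $\mathcal G$ be the exterior algebra on two generators $\xi,\zeta$. The map
\[
f\mapsto\bigl(f_\e,\ 1\otimes\delta_0f+\xi\otimes\delta_1f+\zeta\otimes\delta_2f+\xi\zeta\otimes\delta_3f\bigr)
\]
is a linear bijection from $S$ to the algebra $\Q\times(\mathcal G\otimes(S,\circ))$. Transporting the multiplication gives a product $*$ on $S$ which is bilinear, associative, unital, and noncommutative.

Comparing derivatives shows that $f\circ g=\frac12(f*g+g*f)$. Hence $*$ obeys a rule whose summands are multiples of $\delta_if*\delta_jg$ and $\delta_jg*\delta_if$. Like $\mathcal G$, it satisfies $[[f,g],h]=0$. After adjoining an identity, a finitely generated algebra satisfying this equation is a quotient of the enveloping algebra of a finite-dimensional Lie algebra, so it is Noetherian. Equivalence is therefore decidable by Proposition~\ref{prop:acc}.
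\end{example}

\section{Future work}\label{sec:future}

We have shown that equivalence is decidable for every \BAC\ product in the wider rule format, and that among unital associative products with ordered rules there are no other decidable cases. We do not classify all associative products.

\subparagraph*{Products without an identity or with both orders.}
By \S\ref{sec:sharp}, a classification of these products needs a criterion weaker than commutativity. Proposition~\ref{prop:acc} gives a sufficient condition for decidability.

\subparagraph*{The Cauchy product.}
Over two or more letters, the Cauchy product is noncommutative and its rule reads a constant term. Neither Theorem~\ref{thm:dec} nor Theorem~\ref{thm:main} applies to it. Its equivalence problem is that of weighted context-free grammars, which this paper does not settle.

\begin{thebibliography}{99}
\bibitem{AK} T.~Araki and T.~Kasami. Some decision problems related to the reachability problem for Petri nets. \emph{Theoret. Comput. Sci.} 3, 1976.
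\bibitem{BM} L.~Bartholdi and I.~Mitrofanov. The word and order problems for self-similar and automata groups. arXiv:1710.10109.
\bibitem{BDSW} M.~Benedikt, T.~Duff, A.~Sharad, and J.~Worrell. Polynomial automata: zeroness and applications. \emph{LICS}, 2017.
\bibitem{BG} M.~Boreale and D.~Gorla. Algebra and coalgebra of stream products. \emph{CONCUR}, 2021. arXiv:2107.04455.
\bibitem{Cle} L.~Clemente. Commutative algebras of series. arXiv:2601.19809, 2026.
\bibitem{DEHT} G.~H.~E.~Duchamp, J.-Y.~Enjalbert, V.~Hoang Ngoc Minh, and C.~Tollu. The mechanics of shuffle products and their siblings. arXiv:1512.01637.
\bibitem{HK} T.~Harju and J.~Karhum\"aki. The equivalence problem of multitape finite automata. \emph{Theoret. Comput. Sci.} 78, 1991.
\bibitem{Hof} M.~E.~Hoffman. Quasi-shuffle products. \emph{J. Algebraic Combin.} 11, 2000.
\bibitem{HP} R.~L.~Hudson and K.~R.~Parthasarathy. Quantum Ito's formula and stochastic evolutions. \emph{Comm. Math. Phys.} 93, 1984.
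\bibitem{HSW} R.~Hudson, U.~Schauz, and Y.~Wu. Moments of quantum L\'evy areas using sticky shuffle Hopf algebras. arXiv:1605.00730.
\bibitem{Min} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{MS} R.~Moosa and T.~Scanlon. Model theory of fields with free operators in characteristic zero. arXiv:1212.5838.
\bibitem{Neu} B.~H.~Neumann. On ordered division rings. \emph{Trans. Amer. Math. Soc.} 66, 1949.
\bibitem{NY} D.~Novikov and S.~Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier} 49, 1999.
\end{thebibliography}

\appendix
\section{Additional proofs}\label{app}

Call a rule \emph{flat} if each $P_a$ is a linear combination of the terms $\x_b*\y_c$, $\y_c*\x_b$, $[\x_b]\cdot\y_c$, and $[\y_c]\cdot\x_b$. Its product is bilinear, by induction on the length of words.

\begin{lemma}\label{lem:identities}
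Given a flat rule and a term in the symbols $\delta_bf_i$, where $b\in\Sigma_\e$, one can decide whether the term vanishes for all series $f_i$.
\end{lemma}
\begin{proof}
Expand the term using bilinearity and multiplicativity of the constant term. In characteristic zero, separating homogeneous components and polarising reduces the problem to expressions which are multilinear in series $f_1,\dots,f_k$.

A \emph{shape} $\phi$ is an ordering and bracketing of a nonempty subset of $\{1,\dots,k\}$. It denotes the corresponding product of the $f_i$, multiplied by the constant terms of the remaining $f_i$. Let $d$ be the number of shapes, and let $\mathcal T$ be the monoid algebra of $(\Sigma^*)^k$ over $\Q$. Our expression is a linear combination of expressions $\phi(\delta_{w_1}f_1,\dots,\delta_{w_k}f_k)$. Record it as a row vector $\theta\in\mathcal T^d$, putting $(w_1,\dots,w_k)$ in the coordinate $\phi$.

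By flatness and induction on $\phi$, the derivative $\delta_a\phi(f_1,\dots,f_k)$ is again such a linear combination. Since $\delta_b\delta_w=\delta_{wb}$, differentiation acts by $\theta\mapsto\theta M_a$ for a computable matrix $M_a\in\mathcal T^{d\times d}$.

The constant term of $\phi(\delta_{w_1}f_1,\dots,\delta_{w_k}f_k)$ is $\prod_i(f_i)_{w_i}$, whatever the shape. These functions of $f_1,\dots,f_k$ are linearly independent for distinct tuples of words. So the expression vanishes identically if, and only if, the entries of $\theta M_w$ sum to zero for every word $w$, where $M_{a_1\cdots a_n}=M_{a_1}\cdots M_{a_n}$.

The Mal'cev--Neumann theorem says that the group algebra of a bi-orderable group over a field embeds in a division ring~\cite{Neu}. Finite products of free groups are bi-orderable, so $\mathcal T$ embeds in a division ring. Over this ring let $V_n$ be the left span of the $\theta M_w$ with $|w|\le n$. We have $V_{n+1}=V_n+\sum_aV_nM_a$, so the chain is constant from $n=d$ on. It therefore suffices to test the words of length at most $d$, which is a finite computation in $\mathcal T$.
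\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}(2)]
Expand each $P_a$ formally, as if $*$ were bilinear. Keep the monomials with exactly one $\x$-variable and one $\y$-variable, counting those in brackets. This gives a flat rule $P'$, with a bilinear product $*'$.

If $*$ is bilinear, then the expansion is valid. Replacing $f,g$ by $\lambda f,\lambda'g$ in~\eqref{eq:rule} and comparing coefficients of $\lambda\lambda'$ shows that $*$ satisfies $P'$. Hence $*$ is bilinear if, and only if, ${*}={*'}$. By uniqueness, this holds exactly when $P_a-P'_a$ vanishes identically under $*'$ for each $a$. Lemma~\ref{lem:identities} decides this. If the answer is positive, the same lemma decides associativity and commutativity of ${*}={*'}$.
\end{proof}

\end{document}
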